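\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{const}[thm]{Construction}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\lSch}{\mathrm{lSch}}
\newcommand{\Th}{\mathrm{Th}}
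\newcommand{\pt}{\mathrm{pt}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Base change and duality for log motives]{Base change and duality for log motives: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when base change and duality hold in Park's six-functor formalism for exact log smooth motives. We prove base change for every transversal pair of morphisms, in particular when one of the two is exact. We prove $f^!\simeq f^!\unit\otimes f^*$ for every open, log injective, ideally log smooth morphism, which need be neither log smooth nor exact, and we obtain Poincar\'e duality when certain polyhedral links have the homology of spheres. These results hold in every log motivic $\infty$-category. For $\SH$, all the conditions are necessary.
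\end{abstract}
\maketitle

\section{Introduction}

A semistable degeneration becomes smooth once it is given its log structure, and its cohomology can then be computed from its strata. The strata themselves are not log smooth. A log point, a component of the special fiber, or a union of boundary components is only a closed subscheme cut out by monomials, and morphisms between such objects need not be integral. So one would like to know exactly which morphisms of log schemes satisfy base change and duality.

We answer this question for the motives introduced by Park. For base change the answer covers all separated morphisms, and for duality it covers those that are cut out by monomials in log smooth ones.

\subsection{Earlier work}

Let $\sT$ be a log motivic $\infty$-category over a finite dimensional noetherian separated scheme $B$ \cite[Definition 2.1.1]{logshriek}. The main example is $\SH$. We write
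\[
\cD(S):=\sT^{ex}(S)
\]
for the subcategory of $\sT(S)$ generated under colimits, shifts, and Tate twists by the motives of exact log smooth $S$-schemes. Park constructed $f_!$ on $\cD$ in \cite{logshriek}. A cartesian square of fs log schemes
\begin{equation}\label{square}
\begin{tikzcd}
X'\ar[d,"f'"']\ar[r,"g'"]&X\ar[d,"f"]\\
S'\ar[r,"g"]&S
\end{tikzcd}
\end{equation}
with $f$ separated then gives an exchange transformation $Ex(f,g)\colon g^*f_!\to f'_!g'^*$.

The closest earlier result is \cite[Theorem 1.3.1]{logsix}. It assumes either that the motives of vertical exact log smooth schemes are compact or that $\cD$ has strict \'etale descent. It proves base change when $f$ or $g$ is $\Q$-integral, Poincar\'e duality for vertical exact log smooth morphisms, and Lefschetz duality for log smooth morphisms over a base with trivial log structure. Over such a base, \cite[Corollary 3.5.8]{logsix} also treats the whole boundary of a log smooth scheme. Park has since carried this formalism to Kummer \'etale cohomology \cite{logetale}, and has proved duality theorems without $\A^1$-invariance over base schemes \cite{logPD}.

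In Kummer \'etale cohomology, proper base change holds under a condition on characteristic monoids that is weaker than exactness \cite[Theorem 5.1]{Nak}. Our transversality condition is modelled on it, and the term ``log injective'' is also Nakayama's. Nakayama and Ogus \cite{NO} proved topological duality for exact log smooth maps. Kajiwara and Nakayama \cite{KN} studied log Betti cohomology by way of constant log structures and ideally log smooth maps.

\subsection{The results in this paper}

For a point $x$ of an fs log scheme $X$, consider the cone
\[
\sigma_x:=\Hom(\ol{\cM}_{X,x},\R_{\geq0})\subset V_x:=\Hom(\ol{\cM}_{X,x},\R).
\]

\begin{df}
Let $f\colon X\to S$ and $g\colon S'\to S$ be morphisms of fs log schemes.
\begin{enumerate}
\item $f$ and $g$ are \emph{transversal} if $f(\sigma_x)+(-g(\sigma_y))=V_s$ whenever $f(x)=g(y)=s$. Dually, no nonzero $a\in\ol{\cM}_{S,s}^\gp$ satisfies both $f^*a\in\ol{\cM}_{X,x}$ and $-g^*a\in\ol{\cM}_{S',y}$.
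\item $f$ is \emph{log injective} if $\ol{\cM}_{S,f(x)}^\gp\to\ol{\cM}_{X,x}^\gp$ is injective for all $x$.
\item $f$ is \emph{ideally log smooth} if, Zariski locally, $X$ is the strict closed subscheme of a log smooth $S$-scheme defined by an ideal of a chart.
\end{enumerate}
\end{df}

Let $f$ be ideally log smooth, and let $x\in X$. Let $\Phi_x$ be the set of kernels of the maps $\ol{\cM}_{X,x}\to\ol{\cM}_{X,y}$, where $y$ runs over the generizations of $x$ in its fiber. These faces of $\ol{\cM}_{X,x}$ span a fan (Lemma \ref{chart}). The \emph{link} $L_x$ is the intersection of this fan with a sphere around the origin. Let $d_x$ be the rank of $\Omega^1_{X/S}$ at $x$, and put $k_x:=\dim\sigma_x-\dim\sigma_{f(x)}$.

For a finite polyhedron $L$, let $\Sigma L$ be the cofiber of the map of spectra $\Sigma^\infty L_+\to\mathbb{S}$. We count the empty set as a sphere.

\begin{thm}\label{main}
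Let $\sT$ be any log motivic $\infty$-category, and let $f\colon X\to S$ be a separated morphism in $\lSch/B$. Then $f_!$ has a right adjoint $f^!$. Put $\omega_f:=f^!\unit$.
\begin{enumerate}
\item[\textup{(1)}] \emph{Base change.} If $f$ and $g$ in \eqref{square} are transversal, for instance if one of them is exact, then $Ex(f,g)$ is an isomorphism.
\item[\textup{(2)}] \emph{Duality.} Suppose that $f$ is ideally log smooth, log injective, and open. Then the canonical morphism
\begin{equation}\label{dual}
\omega_f\otimes f^*\cG\to f^!\cG
\end{equation}
is an isomorphism for all $\cG\in\cD(S)$. For $x\in X$, the restriction of $\omega_f$ to some dense open subset of $\ol{\{x\}}$ is
\[
\Sigma L_x\otimes\unit(d_x)[2d_x-k_x].
\]
\item[\textup{(3)}] \emph{Poincar\'e duality.} Suppose in addition that every $L_x$ has the integral homology of a sphere. Then $\omega_f$ is invertible, and $f_!(-\otimes\omega_f)$ is left adjoint to $f^*$.
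\item[\textup{(4)}] \emph{The log smooth case.} If $f$ is exact log smooth, then \textup{(2)} applies and $\omega_f\simeq j_\sharp j^*\Th(T_f)$. Here $j$ is the inclusion of the vertical locus $X-\partial_SX$, and $\Th(T_f)$ is the Thom motive of the tangent bundle.
\end{enumerate}
\end{thm}
\begin{proof}
The existence of $f^!$ and (1) are Theorem \ref{base}. Parts (2) and (3) are Theorem \ref{duality}, and (4) is Proposition \ref{smooth}.
\end{proof}

Parts (1) and (4) contain \cite[Theorem 1.3.1]{logsix} and remove its hypothesis on $\sT$. The formula in (4) was predicted in \cite[\S1.3]{logsix}; for us it is a step toward (2). The next theorem shows that the conditions in (1)--(3) cannot be weakened. It needs some assumption on $\sT$, since $\sT$ could be zero, and we prove it for $\SH$.

\begin{thm}\label{sharp}
Let $\sT=\SH$, and let $f$ be a separated morphism in $\lSch/B$.
\begin{enumerate}
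\item[\textup{(1)}] $Ex(f,g)$ is an isomorphism if and only if $f$ and $g$ are transversal.
\item[\textup{(2)}] If $f$ is ideally log smooth, then \eqref{dual} is an isomorphism for all $\cG$ if and only if $f$ is log injective and open.
\item[\textup{(3)}] If $f$ is ideally log smooth, log injective, and open, then $\omega_f$ is invertible if and only if every $L_x$ has the integral homology of a sphere.
\end{enumerate}
\end{thm}
\begin{proof}
Combine Theorem \ref{main} with Propositions \ref{nec1} and \ref{nec2}.
\end{proof}

\begin{exm}
(1) The morphism of log points given by $\N^2\to\N^3$, $(a,b)\mapsto(a,a+b,b)$, is exact but not $\Q$-integral. It satisfies base change along every $g$. For $\SH$, this property characterizes exact morphisms: if $f(\sigma_x)\neq\sigma_s$, take $g$ whose cone is an interior ray of $\sigma_s$ not contained in $f(\sigma_x)$.

(2) Theorem \ref{main}(2) applies to every closed union of strata of a log smooth scheme over the standard log point. In characteristic $0$, it applies to the morphism of log points given by any injective homomorphism of sharp fs monoids, exact or not.

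(3) A simplicial complex $K$ on $n$ vertices defines a union $X_K$ of coordinate subspaces of $\A_{\N^n}$. The links of $S\times X_K\to S$ are $K$ and the links of its simplices. For $\SH$ and $S\neq\emptyset$, Poincar\'e duality therefore holds exactly when $K$ is a homology manifold with the homology of a sphere. This resembles the criterion of Hochster and Stanley for Gorenstein face rings \cite[Chapter II]{Sta}.
\end{exm}

Our main tool is Park's notion of a virtual isomorphism, which changes the cones $\sigma_x$ without changing $\cD$. For base change, we shrink all the cones to cones over cubes, so that the morphisms become coordinate projections and inclusions. For duality, we show that each closed stratum is virtually the product of a log point and an exact log smooth scheme, and we assemble the strata along the links.

\subsection*{Notation and conventions}

As in \cite{logsix}, $\lSch/B$ is the category of fs log schemes of finite type over $B$ with Zariski local charts. Fiber products are fs, and locally closed subsets carry the induced log structure. A morphism is open, proper, or separated if its underlying morphism is.

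\begin{center}
\begin{tabular}{l|l}
$\sigma_P$ & the cone $\Hom(P,\R_{\geq0})$ of an fs monoid $P$\\
$\A_{P,J}$ & the strict closed subscheme of $\A_P$ defined by an ideal $J$\\
$\pt_P$ & $\A_{P,P-0}$, for $P$ sharp\\
$Z_P$ & $Z\times\pt_P$, for a scheme $Z$\\
$\unit_W$ & the extension by zero of $\unit$ from a locally closed subset $W$
\end{tabular}
\end{center}

\section{Preliminaries}

Until \S\ref{necessity}, $\sT$ is an arbitrary log motivic $\infty$-category. In \S\ref{input} we state the results of Park that we use; none of them needs compactness or \'etale descent. We discuss charts in \S\ref{cones} and make three computations in \S\ref{computations}.

\subsection{The formalism}\label{input}

For a homomorphism $\theta\colon P\to Q$ of fs monoids with $P$ sharp, a face $H$ of $Q$ is \emph{critical} if $\theta^{-1}(H)=0$.

\begin{thm}[{\cite[Theorem 1.2.1]{logsix}, \cite[Propositions 2.4.2, 2.4.13]{logshriek}}]\label{park}
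The following hold in $\cD$.
\begin{enumerate}
\item[\textup{(1)}] For exact log smooth $f\colon X\to S$, the functor $f^*$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula. We write $M_S(X):=f_\sharp\unit$.
\item[\textup{(2)}] \textup{(Loc)} For a strict closed immersion $i$ with complement $j$, the functor $i_*$ is fully faithful, and $i^*$ and $j^*$ are jointly conservative.
\item[\textup{(3)}] Pullback along a dividing cover or along $X\times\A^1\to X$ is fully faithful.
\item[\textup{(4)}] \textup{(ver-inv)} For exact log smooth $f$ with vertical locus $j$, we have $f^*\simeq j_*j^*f^*$.
\item[\textup{(5)}] The functors $f_!$ for separated $f$ are compatible with composition. They are $f_*$ for proper $f$ and $f_\sharp$ for open immersions. Proper direct images commute with extension by zero \textup{(Supp)}, and $f_!$ satisfies the projection formula \textup{(PF)}.
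\item[\textup{(6)}] $Ex(f,g)$ is an isomorphism if $f$ is strict and proper.
\item[\textup{(7)}] Let $P\to Q$ be an injective $\Q$-integral homomorphism of sharp fs monoids with $Q^\gp/P^\gp$ torsion free, and let $G$ be a critical face. Given $S\to\A_P$, let $f\colon S\times_{\A_P}\A_Q\to S$ be the projection, and let $j$ be the open immersion inverting $G$. Then $f_\sharp j_\sharp j^*f^*\to f_\sharp f^*$ is an isomorphism.
\end{enumerate}
\end{thm}

We use some standard consequences of (Loc) freely. The category $\cD(X)$ depends only on $X_\red$, isomorphisms can be tested on a finite stratification, and $i_*$ preserves colimits. For a cover by two closed subsets or two open subsets we have $\cD(X)\simeq\cD(X_1)\times_{\cD(X_1\cap X_2)}\cD(X_2)$. So invertibility can be tested on finite closed or open covers.

Let $\{W_H\}_{H\in I}$ be an increasing family of closed (resp.\ open) subsets indexed by a finite poset, with union $W$. Suppose that each point of $W$ lies in $W_H$ for a least index $H$. Testing on strata gives
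\begin{equation}\label{cover}
\unit_W\simeq\lim_{H\in I^{op}}\unit_{W_H}\qquad(\text{resp.\ }\unit_W\simeq\colim_{H\in I}\unit_{W_H}).
\end{equation}
Suppose next that $I$ has a least element $0$, and let $L$ be the nerve of $I-\{0\}$. If $I$ is a fan, then $L$ is its link. Consider a diagram on $I$ (resp.\ $I^{op}$) with value $\cE$ at $0$ and zero elsewhere. Comparison with the constant diagram shows that its colimit (resp.\ limit) is
\begin{equation}\label{vertex}
\Sigma L\otimes\cE\qquad(\text{resp.\ }(\Sigma L)^\vee\otimes\cE).
\end{equation}

We call $(f,g)$ \emph{good} if $Ex(f,g)$ is an isomorphism. Exchange transformations are compatible with (PF) and with pasting of squares. In particular, goodness is stable under composition in either variable.

\begin{lem}\label{easy}
The pair $(f,g)$ is good if $f$ is strict, or if $g$ is a composite of strict morphisms and exact log smooth morphisms.
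\end{lem}
\begin{proof}
The first case follows from Theorem \ref{park}(1),(6). In the second, we may assume that $f$ is proper. For exact log smooth $g$, take right adjoints in base change for $g_\sharp$. For a strict closed immersion $g$, use (Loc) and (Supp). A strict morphism is, locally on its source, a strict closed immersion followed by a strict smooth morphism.
\end{proof}

\begin{thm}[{\cite[Proposition 2.4.4 and \S2.5]{logsix}}]\label{puritymap}
For separated exact log smooth $f$, there is a natural transformation $\mathfrak p_f\colon f_\sharp\to f_!(-\otimes\Th(T_f))$. Call $f$ \emph{pure} if it is an isomorphism.
\begin{enumerate}
\item[\textup{(1)}] Strict smooth morphisms are pure.
\item[\textup{(2)}] If $f$ in \eqref{square} is vertical, then $\mathfrak p_{f'}g'^*$ is identified with $Ex(f,g)\circ g^*\mathfrak p_f$ by $f'_\sharp g'^*\simeq g^*f_\sharp$.
\item[\textup{(3)}] If $h$ is pure, then $\mathfrak p_{fh}(\cF)$ is an isomorphism if and only if $\mathfrak p_f(h_\sharp\cF)$ is. Purity is Zariski local on the source.
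\end{enumerate}
\end{thm}

Thom motives are invertible, and that of a trivial bundle of rank $d$ is $\unit(d)[2d]$.

\subsection{Cones and charts}\label{cones}

A homomorphism $P\to Q$ of fs monoids is exact if $\sigma_Q\to\sigma_P$ is surjective, $\Q$-integral if it maps each face onto a face, and vertical if its fiber over $0$ is $0$. If it is local, it maps interior points to interior points. So an exact morphism is log injective and transversal to every morphism.

A log scheme of the form $Z_P$ with $Z$ integral is called \emph{split}. Given finitely many log structures on a scheme, charts at generic points and noetherian induction give a finite stratification on which they are all split. A morphism $Z_Q\to Z_P$ over $Z$ consists of a local homomorphism $P\to Q$ and a homomorphism $P^\gp\to\cO(Z)^\times$. The latter can be made trivial by an automorphism of $Z_P$.

Following \cite[Definition 3.2.1]{logsix}, but ignoring nilpotents, we call $f$ a \emph{virtual isomorphism} if $\ul{f}_\red$ is an isomorphism and $f$ induces isomorphisms on the stalks of $\ol{\cM}^\gp$.

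\begin{exm}\label{virtexm}
Let $Q_1\subset Q$ be fs monoids with the same group, and let $H$ be a face of $Q$ contained in $Q_1$. Then $\A_{Q,Q-H}\to\A_{Q_1,Q_1-H}$ and its strict base changes are virtual isomorphisms. Indeed, both underlying schemes are $\Spec\Z[H]$, and where exactly the face $H'$ is invertible, both stalks are $Q^\gp/H'^\gp$.
\end{exm}

\begin{lem}\label{conelemma}
Let $P\to Q$ be a local homomorphism of sharp fs monoids such that $P^\gp\to(Q/H)^\gp$ is injective for every critical face $H$. Then it is $\Q$-integral, and $Q_\Q^\gp=P_\Q^\gp\oplus H_\Q^\gp$ for some critical face $H$.
\end{lem}
\begin{proof}
Write $\phi\colon\sigma_Q\to\sigma_P$. The faces $\rho$ dual to critical faces are those whose image meets the interior of $\sigma_P$; we call them critical too. By assumption their images have full dimension. If such an image were not $\sigma_P$, one of its proper faces would meet the interior of $\sigma_P$. The preimage of that face in $\rho$ would be critical with an image of smaller dimension. Hence $\phi(\rho)=\sigma_P$.

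An arbitrary face of $\sigma_Q$ is the zero set of some $q\in Q$. Subtracting a maximal element of $\R_{\geq0}P$, write $q=p+q'$ with $q'$ in the cone of a critical face. Then $\{q=0\}=\{q'=0\}\cap\phi^{-1}\{p=0\}$, which maps onto the face $\{p=0\}$.

Finally, take a vertex of the fiber of $\phi$ over an interior point. The smallest face containing it is critical and maps injectively.
\end{proof}

\begin{lem}\label{chart}
Let $f\colon X\to S$ be ideally log smooth, and let $\theta\colon P\to Q$ be the map $\ol{\cM}_{S,f(x)}\to\ol{\cM}_{X,x}$. Map $P$ to $\tilde Q:=P^\gp\oplus Q$ by $(\id,\theta)$. After shrinking around $x$ and $f(x)$, there are a chart $S\to\A_P$, an ideal $J$ of $Q$, and a strict smooth $S$-morphism
\[
h\colon X\times\A_{Q^\gp}\to S\times_{\A_P}\A_{\tilde Q,P^\gp\times J}.
\]
For log smooth $f$ we can take $J=\emptyset$. The set $\Phi_x$ consists of the critical faces of $Q$ disjoint from $J$.
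\end{lem}
\begin{proof}
It suffices to construct $h$ for log smooth $f$. Choose neat charts $\alpha\colon P\to\cM_S$ and $\beta\colon Q\to\cM_X$. Near $x$ we have $f^*\alpha(p)=u(p)\beta(\theta p)$ with $u\colon P^\gp\to\cO_X^\times$. Define $h$ by the chart
\[
(p,q)\mapsto u(p)\chi^{q-\theta p}\beta(q),
\]
where the $\chi^q$ are the characters of $\A_{Q^\gp}$. The differentials of the target over $S$ are $\cO\otimes Q^\gp$, and they map isomorphically to the differentials of the source over $X$. So $h$ is smooth by \cite[Theorem IV.3.2.3]{Ogu}.

Elements of $\Phi_x$ are clearly critical and disjoint from $J$. Conversely, for such a face $H$, the fiber of the target over $s=f(x)$ contains the irreducible scheme $\Spec k(s)[P^\gp\oplus H]$, which contains $h(x,1)$. Its generic point lifts to a generization of $(x,1)$ since $\ul{h}$ is flat.
\end{proof}

By these two lemmas, exact log smooth morphisms are $\Q$-integral. They therefore become saturated, hence flat, after a base change that multiplies the characteristic monoids of the base by a sufficiently divisible integer \cite[Theorem I.4.9.1]{Ogu}. Locally this base change can be taken finite and surjective, so exact log smooth morphisms are open.

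If $f$ is saturated log smooth, then $\theta$ itself is a chart, and $X\to S\times_{\A_P}\A_Q$ is strict smooth near $x$ \cite[Proposition A.4]{divspc}. We call the target a \emph{saturated model}. By \cite[Theorem I.4.8.14]{Ogu}, each element of $Q$ is then uniquely the sum of an element of $P$ and an element of the union of the critical faces. For a maximal critical face $G$ we have $Q^\gp=P^\gp\oplus G^\gp$ and $P\simeq Q/G$. So the open subset $U_G$ of the model where $G$ is invertible is strict smooth over $S$.

\begin{lem}\label{stratum}
Let $S\to\A_P$ be strict with $P$ sharp, and let $F$ be a face of $P$ such that $P-F$ maps to zero in $\cO_S$. Let $P\subset Q$ with $Q$ fs and $Q^\gp/P^\gp$ torsion free, and let $H$ be a face of $Q$ with $H^\gp\cap P^\gp=F^\gp$. Let $Q'$ be the saturation of $P+H$ in $Q^\gp$, and put $k:=\rank(Q^\gp/Q'^\gp)$. Then
\[
X_H:=S\times_{\A_P}\A_{Q,Q-H}\quad\text{and}\quad(S\times_{\A_P}\A_{Q'})\times\pt_{\N^k}
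\]
are connected by virtual isomorphisms over $S$.
\end{lem}
\begin{proof}
Choose $v\in\sigma_Q$ with zero set $H$. If $k>0$, then $v\neq0$. So the free group $Q^\gp/Q'^\gp$ has a basis represented by elements $r_1,\ldots,r_k$ with $v(r_i)>0$. The saturation of $Q+\sum\N r_i$ has $H$ as a face and contains both $Q$ and $Q'\oplus\bigoplus\N r_i$. Apply Example \ref{virtexm} to these two inclusions. It remains to note that $Q'-H$ is nilpotent on $S\times_{\A_P}\A_{Q'}$, since each of its elements has a multiple in $(P-F)+H$.
\end{proof}

For a saturated model over $S=Z_P$ and a critical face $H$, this connects $X_H$ to $S\times\A_H\times\pt_{\N^k}$. We call $X_0=Z_Q$ the \emph{vertex} of the model.

\subsection{Three computations}\label{computations}

These are variants of \cite[Lemma 3.4.2]{logsix} and \cite[Propositions 2.4.3, 2.5.3]{logshriek}.

\begin{lem}\label{halfline}
Let $Y\in\lSch/B$.
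\begin{enumerate}
\item[\textup{(1)}] If $H\neq0$ is a sharp fs monoid and $p\colon Y\times\A_H\to Y$ is the projection, then $p_!\unit\simeq0$.
\item[\textup{(2)}] If $e\colon Y\times\pt_\N\to Y$ is the projection, then every $\cG$ is a retract of $e_*e^*\cG$. In particular, $e^*$ is conservative.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The direct image of $\unit$ from $Y\times(\P^1,0)$ is $\unit$, by $\A^1$-invariance and (ver-inv). So restriction to $\infty$ induces an isomorphism on direct images, and (Loc) gives the case $H=\N$. In general, a smooth subdivision $\Delta$ of $\sigma_H$ gives a dividing cover, and passing to it does not change $p_!\unit$. Apply \eqref{cover} to its affine toric charts. The chart of a nonzero cone has a factor $\A_\N$, so it contributes zero. The link of $\Delta$ is contractible, and we conclude by \eqref{vertex}.

(2) Let $q\colon Y\times(\P^1,0+\infty)\to Y$ be the projection. By (1), restriction to $0$ gives $q_*\unit\simeq e_*\unit$. The section $1$ of $q$ splits $\unit\to q_*\unit$. Now use (PF).
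\end{proof}

Let $S=Z_P$, and choose elements of $P$ forming a basis of $P^\gp\simeq\Z^r$. For $n\geq1$ put
\[
S^{(n)}:=S\times_{\A_{\N^r}}\A_{\Z^r\oplus\N^r},
\]
using the homomorphism $a\mapsto(a,na)$. Its reduction is $(Z\times\G_m^r)_P$. The projection to $S$ is exact log smooth and induces multiplication by $n$ on $P$.

\begin{lem}\label{kummer}
Pullback along $S^{(n)}\to S$ is conservative. An exact log smooth $S$-scheme becomes saturated over $S^{(n)}$ for all sufficiently divisible $n$.
\end{lem}
\begin{proof}
Apply Theorem \ref{park}(7) to both maximal critical faces of $\N\to\N^2$, $1\mapsto(1,n)$, and take tensor products. This gives $M_S(S^{(n)})\simeq M_S(S\times\G_m^r)$, which has $\unit$ as a retract. The projection formula gives the first claim. The second was recalled after Lemma \ref{chart}.
\end{proof}

The \emph{relative rank} of a morphism $f$ is the maximum of $\dim\sigma_x-\dim\sigma_{f(x)}$.

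\begin{lem}\label{generation}
Let $\pi\colon S=Z_P\to Z$ be the projection. If $U$ is saturated log smooth over $S$, then $M_S(U)$ belongs to the smallest stable subcategory $\mathcal U$ containing $\pi^*M_Z(W)$ for all smooth $Z$-schemes $W$.
\end{lem}
\begin{proof}
We use induction on the relative rank. By Mayer--Vietoris, we may assume that $U$ is strict smooth over a saturated model $X$ whose relative rank is no larger. Let $W\subset U$ be the preimage of the vertex $X_0$. Then $\ul{W}$ is smooth over $Z$, and $M_X(U)$ agrees on $X_0$ with the pullback of $M_Z(\ul{W})$. By (Loc) and the projection formula,
\[
M_S(U)/M_S(U-W)\simeq\big(M_S(X)/M_S(X-X_0)\big)\otimes\pi^*M_Z(\ul{W}).
\]
The motives of $U-W$ and $X-X_0$ are in $\mathcal U$ by induction. So is $M_S(X)\simeq M_S(U_G)$, by Theorem \ref{park}(7). The claim follows since $\mathcal U$ is closed under tensor products.
\end{proof}

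\section{Base change}

In \S\ref{virtual} and \S\ref{purity} we prove invariance under virtual isomorphisms and purity with no hypothesis on $\sT$. Those two subsections adapt the arguments of \cite[\S\S3.2, 3.4]{logsix}. The hypothesis disappears because the image of a fully faithful left adjoint is closed under colimits, whether or not its right adjoint preserves them. Transversal pairs are treated in \S\ref{transversal}.

\subsection{Virtual isomorphisms}\label{virtual}

\begin{prop}\label{ff}
If $f$ is a virtual isomorphism, then $f^*$ is fully faithful.
\end{prop}
\begin{proof}
By (PF), it suffices to show that $\unit\to f_*\unit$ is an isomorphism. By Lemma \ref{easy}, this can be checked on strata. So we may assume that $f\colon Z_Q\to Z_P$ comes from an inclusion $P\subset Q$ with $P^\gp=Q^\gp$. We use induction on the rank $r$ of this group. If $r\leq1$, then $P=Q$. Let $r\geq2$.

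(I) \emph{Simplicial monoids with a common ray $F$.}
Put $X_P:=Z\times\A_{P,P-F}$, define $X_Q$ likewise, and let $w\colon X_Q\to X_P$ be the virtual isomorphism of Example \ref{virtexm}. The underlying schemes are $\A^1_Z$, and $w$ restricts to $f$ on the zero section. Let $P'$ be the facet of $P$ not containing $F$. Then $X_P$ is the reduction of the exact log smooth $Z_{P'}$-scheme $Z_{P'}\times_{\A_{P'}}\A_P$, whose vertical locus is $\G_{m,Z}$.

By (ver-inv), the unit on $X_P$ is a direct image from $\G_{m,Z}$. The same holds on $X_Q$, and hence for $w_*\unit$. The morphism $\unit\to w_*\unit$ is an isomorphism on $\G_{m,Z}$ by induction, so it is an isomorphism. Restrict it to the zero section.

(II) \emph{The general case.}
Choose a lattice point $v$ in the interior of $\sigma_Q\subset\sigma_P$. Modulo $\R v$, the proper faces of each of these cones form a complete fan. Let $\Delta$ be a common simplicial refinement. For $\tau\in\Delta$, let $\tau_P$ and $\tau_Q$ be its preimages in $\sigma_P$ and $\sigma_Q$. These cones are simplicial, and with their faces they subdivide $\sigma_P$ and $\sigma_Q$. Let $E_P\to Z_P$ and $E_Q\to Z_Q$ be the reductions of the resulting dividing covers.

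The cones of the subdivisions that meet the interior are exactly those containing $v$. So $E_P$ and $E_Q$ both have the toric $Z$-scheme of $\Delta$ as underlying scheme, and the inclusions $\tau_Q\subset\tau_P$ give a virtual isomorphism $E_Q\to E_P$ over $f$. The claim holds for it away from the torus fixed points, by induction. It holds at the fixed point of a maximal cone $\tau$ by (I), since a facet of $\tau$ gives a common ray of the duals of $\tau_P$ and $\tau_Q$. Direct images along dividing covers preserve $\unit$, so the claim holds for $f$.
\end{proof}

\begin{thm}\label{virt}
If $f\colon X\to S$ is a virtual isomorphism, then $f^*$ is an equivalence.
\end{thm}
\begin{proof}
We must show that the counit $f^*f_*\to\id$ is an isomorphism. By Lemma \ref{easy}, we may assume $X=Z_Q$ and $S=Z_P$. By Proposition \ref{ff}, the counit is an isomorphism exactly on the image of $f^*$, which is closed under colimits, shifts, and twists. So it suffices to treat $M_X(U)$ with $U$ exact log smooth over $X$.

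Using the same basis for $P$ and $Q$, we have $X^{(n)}=X\times_SS^{(n)}$. By Lemmas \ref{easy} and \ref{kummer}, we may therefore assume that $U$ is saturated. Then Lemma \ref{generation} builds $M_X(U)$ from objects pulled back from $Z$, and these are in the image of $f^*$.
\end{proof}

\subsection{Purity}\label{purity}

\begin{thm}\label{pure}
Every separated vertical exact log smooth morphism $f\colon X\to S$ is pure.
\end{thm}
\begin{proof}
We use induction on the relative rank. By Theorem \ref{puritymap}(2) and Lemmas \ref{easy} and \ref{kummer}, we may assume that $S=Z_P$ and $f$ is saturated. By Theorem \ref{puritymap}(1),(3), we may assume that $X=S\times_{\A_P}\A_Q$ is a saturated model of relative rank $d>0$. Then $\mathfrak p_f$ is a transformation $f_\sharp\to f_!(d)[2d]$. Let $\mathcal K$ be the stable subcategory on which it is an isomorphism. By induction, $\mathcal K$ contains all extensions by zero from $X-X_0$.

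(I) \emph{Objects pulled back from $S$.}
Since $P\to Q$ is vertical and saturated, the critical faces project to a complete fan in $(Q^\gp/P^\gp)_\R$. Let $G$ be a maximal one. The complement of $U_G$ is the union of the $X_H$ for critical $H\neq G$. For $H\neq0$ we have $f_!\unit_{X_H}\simeq0$, by Lemmas \ref{stratum} and \ref{halfline}(1) and Theorem \ref{virt}. The link of the fan with $G$ removed is a sphere minus an open convex cell, so it is contractible. By \eqref{cover} and \eqref{vertex}, $f_!\unit_{X-U_G}\simeq0$.

Thus $\unit_{U_G}\otimes f^*\cG\to f^*\cG$ becomes an isomorphism under $f_!$, by (PF). It also does under $f_\sharp$, by Theorem \ref{park}(7). Its source is in $\mathcal K$, so $f^*\cG\in\mathcal K$.

(II) \emph{Objects supported on the vertex.}
Let $i\colon X_0\to X$ be the inclusion, and put $g:=fi$, which is proper. By (I) and (Loc), $i_*g^*\cG\in\mathcal K$. For any $\cF$, the unit $\cF\to f^*f_\sharp\cF$ has target in $\mathcal K$, and $f_\sharp$ sends it to a split monomorphism. So $\mathfrak p_f(\cF)$ is a split monomorphism. For any $\cE$, the counit $i_*g^*g_*\cE\to i_*\cE$ has source in $\mathcal K$, and $f_!$ sends it to a split epimorphism. So $\mathfrak p_f(i_*\cE)$ is also a split epimorphism. Hence $i_*\cE\in\mathcal K$, and (Loc) finishes the proof.
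\end{proof}

\begin{cor}\label{vertical}
Let $f$ be separated vertical exact log smooth. Then $f_!$ has the right adjoint $f^!\simeq f^*(-)\otimes\Th(T_f)$. For every $g$, the pair $(f,g)$ is good, and the resulting transformation $g'^*f^!\to f'^!g^*$ is an isomorphism.
\end{cor}
\begin{proof}
Apply Theorem \ref{puritymap}(2) to the pure morphisms $f$ and $f'$. The last transformation is identified with a twist of $g'^*f^*\simeq f'^*g^*$.
\end{proof}

\subsection{Transversal morphisms}\label{transversal}

\begin{lem}\label{factor}
Let $f\colon Z_Q\to Z_P$ be a morphism over $Z$ such that $\theta\colon P\to Q$ is $\Q$-integral. Then $f$ is a strict closed immersion followed by a separated exact log smooth morphism. The latter is vertical if $\theta$ is.
\end{lem}
\begin{proof}
Factor $f$ through $Z_P\times_{\A_P}\A_{P^\gp\oplus Q}$, using the homomorphism $P^\gp\to\cO(Z)^\times$ attached to $f$.
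\end{proof}

\begin{lem}\label{product}
Let $Z_Q\to Z_P\leftarrow Z_R$ be transversal morphisms over $Z$. Let $N$ be the pushout $Q^\gp\oplus_{P^\gp}R^\gp$, and let $T$ be the saturation of the image of $Q\oplus R$ in $N/N_{\mathrm{tor}}$. The reduction of the fiber product is $W_\red\times\pt_T$, where $W$ is a finite $Z$-scheme depending only on the maps of the groups $\cM^\gp$. If $N$ is torsion free, then $W=Z$.
\end{lem}
\begin{proof}
By transversality, the antidiagonal $P^\gp\to Q^\gp\oplus R^\gp$ is injective and is killed by an interior point of $\sigma_Q\times\sigma_R$. So $T$ is sharp, and nonzero elements of $Q\oplus R$ stay nonzero in $T$. Let $\Lambda$ be the saturation of the antidiagonal, and write $Q^\gp\oplus R^\gp=\Lambda\oplus T^\gp$.

Let $Y$ be a reduced fs log scheme over $Z$. A map from $Y$ to the fiber product is a homomorphism $Q^\gp\oplus R^\gp\to\Gamma(Y,\cM_Y^\gp)$ with two properties. It restricts to a fixed $u\colon P^\gp\to\cO(Z)^\times$, and it sends nonzero elements of $Q\oplus R$ to nowhere invertible sections of $\cM_Y$. As $\ol{\cM}_Y^\gp$ is torsion free, $\Lambda$ maps to units. This gives a point of the fiber $W$ of $\A_\Lambda\to\A_{P^\gp}$ over $u$. As $\cM_Y$ is saturated, the remaining datum is a map $Y\to\pt_T$.
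\end{proof}

\begin{thm}\label{base}
Let $f\colon X\to S$ be separated. Then $(f,g)$ is good for every $g\colon S'\to S$ transversal to $f$. Moreover, $f_!$ preserves colimits, so it has a right adjoint.
\end{thm}
\begin{proof}
(I) \emph{Reduction to split log schemes.}
Factor $f$ through $\ul{X}\times_{\ul{S}}S$, and then factor the base change of $g$ in the same way. By Lemma \ref{easy}, we may discard the strict factors and pass to strata. These operations preserve transversality. So we may assume that $X=Z_Q$, $S=Z_P$, $S'=Z_R$, and that $f$ and $g$ are over $Z$. By Lemmas \ref{easy} and \ref{halfline}(2), we may multiply the square by $\pt_\N$, so we may assume $P\neq0$. We also arrange that $f$ is induced by a homomorphism $P\to Q$.

(II) \emph{Shrinking the cones.}
By transversality, there are rational interior points $\xi\in\sigma_Q$ and $\eta\in\sigma_R$ with the same image $v$, which is interior to $\sigma_P$. Choose $0\neq t\in P$ and rescale so that $t(v)=1$. Consider the hyperplanes $t=0$ in the spans of $\sigma_Q$, $\sigma_P$, and $\sigma_R$. The images of the first and third span the second. So there are rational coordinates in which the maps between them are the evident maps
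\[
\R^a\oplus\R^b\oplus\R^{m}\longrightarrow\R^a\oplus\R^b\oplus\R^c\longleftarrow\R^a\oplus\R^c\oplus\R^{n},
\]
killing $\R^m$ and $\R^n$.

Replace the three cones by the cones over the coordinate cubes of radius $\epsilon$ centered at $\xi$, $v$, and $\eta$ in the hyperplanes $t=1$. For small rational $\epsilon>0$ these lie in the old cones, and the new pair is transversal. By Lemma \ref{product}, the new cartesian square maps to the old one by virtual isomorphisms at all four corners. By Theorem \ref{virt}, we may work with the new square.

Let $K$ be the kernel of $P^\gp\to Q^\gp$. Let $P_1\subset P^\gp/K$ be the monoid dual to $f(\sigma_Q)=\sigma_P\cap K^\perp$. Then $f$ factors as
\[
Z_Q\xrightarrow{f_1}Z_{P_1}\xrightarrow{f_2}Z_P.
\]

(III) \emph{The morphism $f_1$.}
On cones, $f_1$ is the cone over a coordinate projection of cubes, so it is $\Q$-integral and vertical. By Lemmas \ref{factor} and \ref{easy} and Corollary \ref{vertical}, $f_{1*}$ commutes with all base changes and preserves colimits.

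(IV) \emph{The morphism $f_2$.}
Let $P_0\subset K\oplus\Z t$ be the monoid dual to the image of $\sigma_P$, which is the cone over the cube in $\R^c$. Let $\pi\colon Z_P\to Z_{P_0}$ be the induced morphism. Let $f_0\colon Z_\N\to Z_{P_0}$ be given by $K\mapsto0$ and $t\mapsto1$. By Lemma \ref{product}, $f_2$ is the base change of $f_0$ along $\pi$, up to nilpotents.

Both $\pi$ and $\pi g$ are cones over coordinate projections of cubes. So $(f_0,\pi)$ and $(f_0,\pi g)$ are good, by Lemmas \ref{factor} and \ref{easy}. By pasting, $Ex(f_2,g)$ is an isomorphism on $\unit$. By (PF), it is an isomorphism on the image of $f_2^*$.

Choose a section $\lambda\colon P^\gp/K\to P^\gp$, and let $P'$ be the saturation of $P+\lambda(P_1)$. Since $v$ is positive on its nonzero elements, $Z_{P'}\to Z_P$ is a virtual isomorphism. The morphism $f_2$ lifts to $Z_{P'}$, and $\lambda$ gives a retraction of the lift. By Theorem \ref{virt}, there is thus a colimit preserving functor $\psi$ with $f_2^*\psi\simeq\id$. Hence $(f_2,g)$ is good, and so is $(f,g)$.

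(V) \emph{Colimits.}
For strict $f$, work locally on $X$ and factor $f$ into a closed immersion and a smooth morphism; then $f_!$ preserves colimits by Corollary \ref{vertical}. In general, apply (I) and (II) with $g=\id$. This is permitted because pullback functors preserve colimits. We treated $f_1$ in (III), and (PF) gives $f_{2*}\simeq f_{2*}\unit\otimes\psi(-)$.
\end{proof}

\section{Duality}

For separated $f$, adjunction and (PF) give morphisms
\[
c_f(\cE,\cG)\colon f^!\cE\otimes f^*\cG\to f^!(\cE\otimes\cG).
\]
We call $f^!$ \emph{linear} if these are isomorphisms. It suffices to check this for $\cE=\unit$. If $h^!$ and $f^!$ are linear, so is $(fh)^!$. If $h^!$ is linear and conservative and $(fh)^!$ is linear, so is $f^!$. In particular, linearity is Zariski local on the source.

For a virtual isomorphism, $f^!\simeq f^*$ is linear. For a strict smooth morphism, linearity is classical: the purity isomorphism of \cite[\S2.4]{CD} is composed of exchange transformations, so it respects the projection formulas. We treat log smooth morphisms in \S\ref{logsmooth} and the general case in \S\ref{ideally}.

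\subsection{Log smooth morphisms}\label{logsmooth}

\begin{lem}\label{line}
Let $p\colon Y\times\A_\N\to Y$ be the projection. Then $p^!\cG$ restricts to zero on $Y\times\pt_\N$ for every $\cG$.
\end{lem}
\begin{proof}
Let $e\colon Y_1:=Y\times\pt_\N\to Y$ be the projection. By Lemma \ref{easy} and adjunction, direct image along $e$ commutes with $p^!$ and with restriction to the zero section. By Lemma \ref{halfline}(2), we may therefore replace $Y$ by $Y_1$.

Let $t$ be the generator of the new copy of $\N$. Consider the node $u\colon C:=Y_1\times_{\A_\N}\A_{\N^2}\to Y_1$ given by $t=xy$. Let $C_x$ and $C_y$ be its branches, with coordinates $x$ and $y$. By Example \ref{virtexm}, each coordinate defines a virtual isomorphism from its branch to $Y_1\times\A_\N$ over $Y_1$. By Corollary \ref{vertical}, $p^!\cG$ corresponds to $i^!u^*\cG(1)[2]$, where $i\colon C_x\to C$.

Let $j$ be the complement of $i$. By (ver-inv) on $C_y$, we have $j_*j^*u^*\cG\simeq\unit_{C_y}\otimes u^*\cG$. So $i_*i^!u^*\cG\simeq\unit_{C-C_y}\otimes u^*\cG$, which vanishes on $C_x\cap C_y$.
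\end{proof}

\begin{lem}\label{boundary}
If $f\colon X\to S$ is separated log smooth, then $f^!\cG$ restricts to zero on $\partial_SX$.
\end{lem}
\begin{proof}
By Lemma \ref{chart} and strict smooth purity, we may assume $X=S\times_{\A_P}\A_Q$, with $S\to\A_P$ strict and $Q^\gp$ torsion free. Let $v$ be a lattice generator of a ray of $\sigma_Q$ that maps to zero in $\sigma_P$. Let $D\subset X$ be defined by the ideal $\{q:v(q)>0\}$. These subsets cover $\partial_SX$, so it suffices to prove vanishing on $D$.

Let $h$ be the dividing cover given by the star subdivision of $\sigma_Q$ at $v$. Taking right adjoints in $h_!h^*\simeq\id$ gives $f^!\simeq h_*(fh)^!$. The preimage of $D$ is again the closed subset attached to $v$. By Lemma \ref{easy}, we may replace $X$ by an affine chart of the cover, and so assume $\sigma_Q=\rho\times\R_{\geq0}v$ for a cone $\rho$.

The homomorphism $q\mapsto(q,v(q))$ defines an $S$-morphism $\mu\colon X\times\A_\N\to X$. On cones it is the product of $\id_\rho$ and the addition $\R_{\geq0}^2\to\R_{\geq0}$. So $\mu$ is vertical exact log smooth. If $p$ is the projection to $X$, then $f\mu=fp$ gives
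\[
\mu^*f^!\cG(1)[2]\simeq p^!f^!\cG.
\]
This vanishes on $D\times\pt_\N$ by Lemma \ref{line}. By Example \ref{virtexm}, $\mu$ restricts there to a virtual isomorphism $D\times\pt_\N\to D\times\pt_\N$ followed by the projection to $D$. We conclude by Theorem \ref{virt} and Lemma \ref{halfline}(2).
\end{proof}

\begin{prop}\label{smooth}
If $f\colon X\to S$ is separated exact log smooth with vertical locus $j$, then $f^!$ is linear and $\omega_f\simeq j_\sharp j^*\Th(T_f)$. For the projection $e\colon Y\times\pt_\N\to Y$, the functor $e^!$ is linear and $\omega_e\simeq\unit(1)[1]$.
\end{prop}
\begin{proof}
Lemma \ref{boundary} and Corollary \ref{vertical} give the formula for $\omega_f$, and they reduce linearity to the vertical case. In that case $f^!$ and $c_f$ commute with base change, by Corollary \ref{vertical}. So, as in Theorem \ref{pure}, we may assume that $X$ is a saturated model over $Z_P$.

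The source and target of $c_f(\unit,\cG)$ are then both isomorphic to $f^*\cG(d)[2d]$. Let $G$ be a maximal critical face. By Lemma \ref{stratum} and (ver-inv), their restrictions to $X_G$ are direct images from $U_G$. On $U_G$, which is strict smooth over $S$, the morphism $c_f(\unit,\cG)$ is an isomorphism. So it is one on each $X_G$, and these cover $X$.

Write $e=pi$, where $i$ is the zero section of $p\colon Y\times\A_\N\to Y$. The morphism $c_i(\cE,p^*\cG)$ is an isomorphism for $\cE=i_*\unit$. It is also one for $\cE=\unit$, since both sides vanish by (ver-inv). Now $\omega_p(-1)[-2]$ is the fiber of $\unit\to i_*\unit$. Both claims about $e$ follow.
\end{proof}

\subsection{Ideally log smooth morphisms}\label{ideally}

For separated $f\colon X\to S$ and a reduced closed subscheme $T\subset S$, let $f_T$ be the base change of $f$ to $T$.

\begin{lem}\label{closedbase}
The functor $f^!$ is linear if and only if $f_T^!$ is linear for all irreducible closed $T\subset S$. In that case $\omega_f$ restricts to $\omega_{f_T}$.
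\end{lem}
\begin{proof}
By base change and adjunction, $f^!$ commutes with direct image from $T$. So $f_T^!$ is linear if and only if $c_f(\unit_T,-)$ is an isomorphism. By noetherian induction, $\unit$ lies in the stable subcategory generated by the $\unit_T$. This proves the first claim. The second follows from $f^!\unit_T\simeq\omega_f\otimes f^*\unit_T$.
\end{proof}

\begin{const}\label{model}
Let $f\colon X\to S$ be separated, ideally log smooth, log injective, and open, with $\ul{S}$ integral. Apply Lemma \ref{chart} at $x\in X$. Let $F\subset P$ be the face that is invertible at the generic point of $S$, so that $P-F$ maps to zero in $\cO_S$. Let $\Phi$ be the set of faces $H$ of $Q$ with
\[
\theta^{-1}(H)=F,\qquad H\cap J=\emptyset.
\]
For a point $y$ of the target of $h$, let $H_y\subset Q$ be the face that is invertible at $y$. For $H\in\Phi$ put
\[
X_H:=\{y:H_y\subset H\},\qquad X_H^\circ:=X_H-\bigcup_{H'\in\Phi,\ H'\subsetneq H}X_{H'},\qquad\tilde X:=\bigcup_{H\in\Phi}X_H.
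\]
Since $\Phi$ is closed under intersections, \eqref{cover} applies to the $X_H$, and the $X_H^\circ$ stratify $\tilde X$.

Since $f$ is open, each point in the image of $h$ has a generization over the generic point of $S$. So this image, which is open, lies in $\tilde X$. Up to nilpotents, we obtain strict smooth morphisms
\[
X\leftarrow X\times\A_{Q^\gp}\to\tilde X,
\]
and the first has a section. Hence linearity of $f^!$ and invertibility of $\omega_f$ near $x$ follow from the same properties for $\tilde X\to S$.
\end{const}

\begin{lem}\label{cell}
In Construction \ref{model}, let $H\in\Phi$, and let $f_H\colon X_H\to S$ be the projection. Put $d:=\rank Q^\gp$ and $k_H:=\rank(Q/H)^\gp-\rank(P/F)^\gp$. Then $f_H$ is open, $f_H^!$ is linear, and
\[
\omega_{f_H}\simeq\unit_{X_H^\circ}(d)[2d-k_H].
\]
The unit on $X_H$ is the direct image of the unit on $X_H^\circ$.
\end{lem}
\begin{proof}
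A face $H'$ of $H$ that is critical for $F\to H$ belongs to $\Phi_x$, by Lemma \ref{chart}. Since $f$ is log injective, $P^\gp\to(Q/H')^\gp$ is injective. By Lemma \ref{conelemma}, $F\to H$ is $\Q$-integral, and $H_\Q^\gp=F_\Q^\gp\oplus H'^\gp_\Q$ for one such $H'$. It follows that the preimage of $H^\gp$ in $P^\gp$ is $F^\gp$.

We can thus apply Lemma \ref{stratum} to $P\subset\tilde Q$ and the face $P^\gp\oplus H$. By Theorem \ref{virt}, we may replace $X_H$ by $Y\times\pt_{\N^{k_H}}$, where $Y=S\times_{\A_P}\A_{Q'}$. The morphism $Y\to S$ is log smooth, and its tangent bundle is trivial of rank $d-k_H$. Since
\[
\sigma_{Q'}=\sigma_P\times_{\sigma_F}\sigma_H
\]
and $F\to H$ is $\Q$-integral, it is exact, hence open. A point $y$ is vertical if and only if no nonzero element of $\sigma_H$ kills both $H_y$ and $F$. This says that $y\in X_H^\circ$. The claims now follow from Proposition \ref{smooth} and from (ver-inv) over $S\times\pt_{\N^{k_H}}$.
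\end{proof}

\begin{thm}\label{duality}
Parts \textup{(2)} and \textup{(3)} of Theorem \ref{main} hold.
\end{thm}
\begin{proof}
(I) \emph{Linearity.}
By Lemma \ref{closedbase} and Construction \ref{model}, we may assume $X=\tilde X$. Consider the objects $\cE$ such that
\[
\ul{\Hom}(\cE,\omega_f)\otimes f^*\cG\to\ul{\Hom}(\cE,f^!\cG)
\]
is an isomorphism for all $\cG$. They form a stable subcategory. For $\cE=\unit_{X_H}$, this morphism is the direct image of $c_{f_H}(\unit,\cG)$. So the subcategory contains every $\unit_{X_H}$ by Lemma \ref{cell}, and it contains $\unit$ by \eqref{cover}.

(II) \emph{The restriction of $\omega_f$ at $x$.}
By Lemma \ref{closedbase}, we may assume that $\ul{S}$ is integral with generic point $f(x)$. In Construction \ref{model} we then have $F=0$ and $\Phi=\Phi_x$. Let $\tilde\omega$ be the dualizing object of $\tilde X\to S$. By \eqref{cover},
\[
\tilde\omega\simeq\colim_{H\in\Phi_x}\ul{\Hom}(\unit_{X_H},\tilde\omega).
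\]
By Lemma \ref{cell}, the terms with $H\neq0$ vanish on $X_0$. So \eqref{vertex} gives
\[
\tilde\omega|_{X_0}\simeq\Sigma L_x\otimes\unit(d)[2d-k_x].
\]
The morphisms from $X\times\A_{Q^\gp}$ to $X$ and $\tilde X$ have relative dimensions $d$ and $d_x$. Near $x$, therefore, $\omega_f$ is the pullback of $\tilde\omega(d_x-d)[2d_x-2d]$. This gives the formula.

(III) \emph{The links.}
Now assume that every $L_y$ has the homology of a sphere. We claim that a nonempty $L_y$ is a closed homology manifold with the homology of the sphere of its own dimension. The links of points in $L_y$ are iterated suspensions of the $L_{y'}$ for generizations $y'$ in the fiber. By induction on the dimension, each component of $L_y$ is a closed homology manifold, so it has a nonzero top homology class modulo $2$. Hence $L_y$ is either two points or connected with the asserted homology. By Lefschetz duality for homology manifolds \cite[\S70]{Mun}, the complement of a closed cell in $L_y$ is acyclic.

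It suffices to prove invertibility over each irreducible component of $S$, so we can use Construction \ref{model}. The poset $\Phi$ has a least element $H_0$, the face generated by $\theta(F)$. Since $f_{H_0}$ is open and $\ul{h}$ is flat, $x$ has a generization over the generic point of $S$ at which exactly $H_0$ is invertible. Apply Lemma \ref{chart} at this point and its generizations. We see that for each $H_1\in\Phi$, the nerve $L(H_1)$ of $\{H\in\Phi:H\supsetneq H_1\}$ is homeomorphic to $L_y$ for some $y\in X$. We now replace $X$ by $\tilde X$.

(IV) \emph{Comparison of two dualities.}
Put $D:=\ul{\Hom}(-,\omega_f)$ and $D':=\ul{\Hom}(-,\unit)$. We claim that each of them interchanges $\unit_{X_H}$ and $\unit_{X_H^\circ}$, up to a shift and a twist. Their values on $\unit_{X_H^\circ}$ are obtained from their values on $\unit_{X_H}$ by restricting to $X_H^\circ$ and taking the direct image. By the last assertion of Lemma \ref{cell}, it thus suffices to compute the values on $\unit_{X_H}$. For $D$, this is Lemma \ref{cell}.

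Let $j$ be the complement of $X_H$, so that $D'\unit_{X_H}$ is the fiber of $\unit\to j_*j^*\unit$. By Lemma \ref{cell}, $j_*j^*\unit_{X_{H'}}$ is $\unit_{X_{H'}}$ if $H'\not\subset H$, and it is zero otherwise. Let $H_1\subset H$ be in $\Phi$, and let $C$ be the nerve of
\[
\{H'\in\Phi:H'\supset H_1,\ H'\not\subset H\}.
\]
By \eqref{cover}, the restriction of $D'\unit_{X_H}$ to $X_{H_1}^\circ$ is $(\Sigma C)^\vee\otimes\unit$. If $H_1=H$, then $C=L(H)$, and we get a shift of $\unit$. Otherwise $C$ is a deformation retract of the complement of a closed cell in $L(H_1)$, and we get zero by (III). This proves the claim.

Apply $DD'$ to the cofiber sequence $\unit_{X-X_H}\to\unit\to\unit_{X_H}$. The middle term becomes $D\unit=\omega_f$. The first term is an iterated extension of the $\unit_{X_{H'}^\circ}$ with $H'\not\subset H$, so by the claim its image vanishes on $X_H$. The last term becomes a shifted twist of $\unit_{X_H}$. Thus $\omega_f$ is invertible on each $X_H$, and hence on $X$. The adjunction in (3) follows from $f^*\simeq\omega_f^{-1}\otimes f^!$.
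\end{proof}

\section{Necessity of the conditions}\label{necessity}

From now on $\sT=\SH$, so the generators $M_S(X)(d)[n]$ of $\cD(S)$ are compact \cite[proof of Theorem 2.1.2]{logshriek}. In \S\ref{realization} we attach a dimension to each motive at each point. In \S\ref{converse} we use it to prove the converse statements in Theorem \ref{sharp}.

\subsection{Dimensions of stalks}\label{realization}

Let $\ell$ be a prime invertible on $S$. By \cite[Theorem 1.2]{logetale}, exact log \'etale motives with coefficients in $\Z/\ell$ form the Kummer \'etale derived category. We obtain exact symmetric monoidal functors
\[
\mathrm{R}_\ell\colon\cD(S)\to\mathrm{D}_{\mathrm{k\acute{e}t}}(S,\Z/\ell)
\]
that commute with pullbacks and give the usual \'etale realization on schemes. Let $\dim_s\cF\in\N\cup\{\infty\}$ be the total dimension of the cohomology of the stalk of $\mathrm{R}_\ell\cF$ at a log geometric point over $s$. All such points give isomorphic stalks \cite[\S4]{Ill}. So this number is additive in direct sums, and $\dim_xf^*\cF=\dim_{f(x)}\cF$.

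\begin{lem}\label{dimension}
Let $f\colon X\to S$ be a morphism, with $\ell$ invertible on $S$. Then $\dim_sf_*\unit>0$ for $s\in f(X)$. If $S$ is split and $\cF\in\cD(S)$ is compact, then $\dim_s\cF<\infty$ for all $s$.
\end{lem}
\begin{proof}
The first claim holds since $\unit$ is a retract of $f^*f_*\unit$. A compact object lies in the thick subcategory generated by the $M_S(U)(d)$. So Lemmas \ref{kummer} and \ref{generation} reduce the second claim to motives of smooth schemes over a scheme. Their \'etale realizations are constructible.
\end{proof}

\begin{const}\label{roots}
Let $S=Z_P$, let $a\in P^\gp$ be primitive, and let $m$ be a power of $\ell$. Let $e\colon\tilde S\to S$ be the Kummer \'etale cover of $m$th roots of $a$. Its chart is the saturation of $P$ in $P^\gp+\Z\frac am$, and its reduced underlying scheme is $Z$.

Suppose that $f\colon Z_Q\to S$ is a morphism over $Z$ sending $a$ to a unit $\alpha$. Replace $Z$ by an irreducible component of a finite \'etale cover on which $\alpha$ has $m$ distinct $m$th roots $\gamma$. Then $Z_Q\times_S\tilde S$ is the disjoint union of $m$ copies of $Z_Q$, one for each $\gamma$. Writing $f_\gamma$ for the corresponding lifts of $f$, we have
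\[
e^*f_*\unit\simeq\bigoplus_\gamma f_{\gamma*}\unit.
\]
By Lemma \ref{dimension}, each summand has positive dimension at every point of $\tilde S$.
\end{const}

\begin{lem}\label{localize}
In \eqref{square}, let $x\in X$ and $y\in S'$ lie over $s$, and let $Q\leftarrow P\to R$ be the maps of characteristic monoids. There are an integral scheme $Z$, on which some prime $\ell$ is invertible, and morphisms $f_Z\colon Z_Q\to Z_P$ and $g_Z\colon Z_R\to Z_P$ over $Z$ inducing these maps, with the following properties.
\begin{enumerate}
\item[\textup{(1)}] If $(f,g)$ is good, then $Ex(f_Z,g_Z)$ is an isomorphism on $\unit$.
\item[\textup{(2)}] If $f_!$ preserves compact objects, then $f_{Z*}\unit$ is compact.
\end{enumerate}
\end{lem}
\begin{proof}
The map of characteristic monoids is constant on a dense open subset of $\ol{\{x\}}$. So we may assume that $x$ is closed in its fiber. Replace $X$ by $\ol{\{x\}}$. This preserves goodness, by Lemma \ref{easy}. In case (2), $f_!\unit$ is still compact, since $\unit_W$ is compact for closed $W$.

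Take a point of $\ul{X}\times_{\ul{S}}\ul{S'}$ over $(x,y)$, and let $Z$ be a small open subscheme of its reduced closure. Pulling back the three log structures gives $f_Z$, $g_Z$, and a strict morphism $e\colon Z_P\to S$. The generic fiber of $\ul{X}\times_{\ul{S}}Z\to Z$ is finite. After shrinking $Z$, the section $Z_Q$ is therefore open and closed in $X\times_SZ_P$, up to nilpotents.

By Lemma \ref{easy}, $f_{Z*}\unit$ is a summand of $e^*f_!\unit$, which gives (2). In case (1), the pairs $(f,e)$ and $(f,eg_Z)$ are good, since $eg_Z$ is a strict morphism followed by $g$. By pasting, $Ex(f\times_SZ_P,g_Z)$ is an isomorphism on $\unit$. Pass to the summand.
\end{proof}

\subsection{Proof of the converse statements}\label{converse}

\begin{prop}\label{nec1}
If $(f,g)$ is good, then $f$ and $g$ are transversal.
\end{prop}
\begin{proof}
Suppose that transversality fails at $(x,y)$. By Lemma \ref{localize}, we may assume that $X=Z_Q$, $S=Z_P$, $S'=Z_R$, and that $Ex(f,g)$ is an isomorphism on $\unit$. This property survives base change of $Z$. There is a primitive $a\in P^\gp$ with $f^*a\in Q$ and $-g^*a\in R$.

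Since $g^*f_*\unit\neq0$ by Lemma \ref{dimension}, $X'$ is nonempty. At a point of $X'$, the elements $f^*a$ and $-g^*a$ have opposite images in a sharp monoid. The homomorphisms are local, so both elements are zero. Thus $f$ and $g$ send $a$ to units $\alpha$ and $\beta$.

Apply Construction \ref{roots} with $m=\ell$ to both $f$ and $g$. Choose roots $\gamma$ of $\alpha$ and $\delta$ of $\beta$ with $\gamma\neq\delta$, and shrink $Z$ so that $\gamma-\delta$ is invertible. Then $f_\gamma$ and $g_\delta$ have empty fiber product. On $\unit$, the transformation $Ex(f_\gamma,g_\delta)$ is a direct summand of $Ex(f,g)$, so it is an isomorphism. Hence $g_\delta^*f_{\gamma*}\unit\simeq0$, contradicting Lemma \ref{dimension}.
\end{proof}

\begin{prop}\label{nec2}
Let $f\colon X\to S$ be separated and ideally log smooth, and suppose that $f^!$ is linear. Then $f$ is log injective and open. If $\omega_f$ is also invertible, then every $L_x$ has the integral homology of a sphere.
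\end{prop}
\begin{proof}
(I) \emph{Log injectivity.}
Since $f^!$ preserves sums, $f_!$ preserves compact objects. Suppose that $P^\gp\to Q^\gp$ has nonzero kernel at some point. Apply Lemma \ref{localize} with $g=\id$, so that $f_{Z*}\unit$ is compact. Construction \ref{roots}, for a primitive element of the kernel, gives $\dim_zf_{Z*}\unit\geq\ell^n$ for all $n$. This contradicts Lemma \ref{dimension}.

(II) \emph{Openness.}
If $f$ is not open, there are $x\in X$ and a generization $t$ of $s=f(x)$ that does not lift to a generization of $x$. By Lemma \ref{closedbase}, we may assume that $\ul{S}$ is integral with generic point $t$. Shrinking around $s$ and $x$, we may assume that a prime $\ell$ is invertible and that $f(X)$ misses a dense open subset $j\colon U\to S$. Then $j^*f_!\simeq0$, so
\[
\omega_f\otimes f^*j_*\unit\simeq f^!j_*\unit\simeq0.
\]

Let $y$ be a generic point of the fiber over $s$, so that $L_y=\emptyset$. By generic flatness, $f$ is open over a dense open subset of $\ol{\{s\}}$. By Lemma \ref{closedbase} and Theorem \ref{main}(2), $\omega_f$ is invertible on a dense open subset of $\ol{\{y\}}$. Hence $\dim_sj_*\unit=0$.

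However, the map $\Z/\ell\to j_*\Z/\ell$ factors through $\mathrm{R}_\ell j_*\unit$. It is nonzero on every stalk, because $U$ is dense and Kummer \'etale morphisms are open. This is a contradiction.

(III) \emph{The links.}
Suppose that $\omega_f$ is invertible, and put $K:=\Sigma L_x$. By Theorem \ref{main}(2), $K\otimes\unit$ is invertible over some split log scheme $Z_Q$. So the cofiber $N$ of $K\otimes K^\vee\to\mathbb S$ becomes zero there. Choose a free submonoid of $Q$ with the same group. Theorem \ref{virt} and Lemma \ref{halfline}(2) then show that $N$ becomes zero in $\SH(Z)$.

For a prime $p$, the spectrum $N\otimes\mathrm{M}\Z/p$ is a sum of shifts of the nonzero motivic spectrum $\mathrm{M}\Z/p$, indexed by a basis of $H_*(N;\Z/p)$. So all these groups vanish, and the finite spectrum $N$ is zero. Thus $K$ is an invertible spectrum, that is, a shift of $\mathbb S$.
\end{proof}

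\begin{thebibliography}{99}

\bibitem{CD}
{\sc D.-C. Cisinski and F.~D\'eglise}, {\em Triangulated categories of mixed motives}, Springer, 2019.

\bibitem{Ill}
{\sc L.~Illusie}, {\em An overview of the work of K.~Fujiwara, K.~Kato, and C.~Nakayama on logarithmic \'etale cohomology}, Ast\'erisque, 279 (2002), pp.~271--322.

\bibitem{KN}
{\sc T.~Kajiwara and C.~Nakayama}, {\em Higher direct images of local systems in log Betti cohomology}, J. Math. Sci. Univ. Tokyo, 15 (2008), pp.~291--323.

\bibitem{Mun}
{\sc J.~R. Munkres}, {\em Elements of algebraic topology}, Addison-Wesley, 1984.

\bibitem{Nak}
{\sc C.~Nakayama}, {\em Logarithmic \'etale cohomology I}, Math. Ann., 308 (1997), pp.~365--404.

\bibitem{NO}
{\sc C.~Nakayama and A.~Ogus}, {\em Relative rounding in toric and logarithmic geometry}, Geom. Topol., 14 (2010), pp.~2189--2241.

\bibitem{Ogu}
{\sc A.~Ogus}, {\em Lectures on logarithmic algebraic geometry}, Cambridge University Press, 2018.

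\bibitem{divspc}
{\sc D.~Park}, {\em Inverting log blowups in log geometry}, Tunis. J. Math., 6 (2024), pp.~405--453.

\bibitem{logshriek}
{\sc D.~Park}, {\em Log motivic exceptional direct image functors}. Preprint, arXiv:2403.06692, 2024, revised 2026.

\bibitem{logsix}
{\sc D.~Park}, {\em Motivic six-functor formalism for log schemes}. Preprint, arXiv:2403.07645, 2024, revised 2026.

\bibitem{logPD}
{\sc D.~Park}, {\em Poincar\'e duality in logarithmic motivic homotopy theory}. Preprint, arXiv:2602.14574, 2026.

\bibitem{logetale}
{\sc D.~Park}, {\em Six-functor formalism for Kummer \'etale cohomology of log schemes}. Preprint, arXiv:2608.29386, 2026.

\bibitem{Sta}
{\sc R.~P. Stanley}, {\em Combinatorics and commutative algebra}, second ed., Birkh\"auser, 1996.

\end{thebibliography}
\end{document}
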